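# A Short Proof of the Generalized Adjustment Criterion

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalized adjustment criterion of Perković, Textor, Kalisch and Maathuis decides whether a total causal effect can be computed by adjusting for a given set of covariates. It applies to directed acyclic graphs (DAGs), maximal ancestral graphs (MAGs), and the graphs that describe their Markov equivalence classes (CPDAGs and PAGs). We give a short proof that it is sound and complete in all four classes, for arbitrary sets of treatments and outcomes. The proof does not assume the earlier criteria for DAGs and MAGs. Its main step inspects the chords of a single walk of least weight.

## 1 INTRODUCTION

When does averaging over covariates turn an observed conditional distribution into a causal one? For DAGs, Pearl (1993) gave a sufficient graphical condition and Shpitser et al. (2010) an exact one. Van der Zander et al. (2014, 2019) found the exact condition for MAGs, and Maathuis and Colombo (2015) a sufficient one that also covers CPDAGs and PAGs. Perković et al. (2015) then proved that one criterion is exact in all four classes.

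Their proof, given in full by Perković et al. (2018), has three layers. It rests on the DAG criterion and on the MAG criterion, each of which has a substantial proof. It then passes to equivalence classes by adapting two technical lemmas of Zhang (2006) on shortest m-connecting paths. Later work reformulates the criterion with walks for algorithmic use (Henckel et al., 2024; Wienöbst et al., 2025), treats adjustment in an algebra of walks (Zhao, 2024), or develops a broader calculus that allows selection bias (Chen and Mooij, 2026).

In this paper, we replace all three layers. For soundness we follow one property from the given graph down to the DAGs it represents: *the open proper walks from the treatments to the outcomes are exactly the directed ones*. To handle equivalence classes, we weight each node by its number of descendants and take a lightest offending walk. With one exception, every chord of this walk points out of a covariate, and this forces the walk to be open in the CPDAG or PAG itself.

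Several ingredients are borrowed. The analysis of shortest paths through discriminating paths goes back to Zhang (2006) and Ali et al. (2009). From Zhang (2006) we also take the contradiction by an inducing path and the exchange of a collider for its child. The two properties of visible edges that we reprove are due to Zhang (2008a). Our DAG arguments use the parents of the causal nodes (Henckel et al., 2022), the proper back-door graph (van der Zander et al., 2014), and Gaussian counterexamples (Perković et al., 2018). As in the original theorem, there are no selection variables.

## 2 PRELIMINARIES

**Nodes and edges.** Graphs are finite and simple. Each end of an edge carries a tail, an arrowhead or a circle, and $\bullet$ denotes any mark. The edge types are $\to$, $\leftrightarrow$, $\circ\!\!\to$ and $\circ\!\!-\!\!\circ$. An edge is *into* a node at an arrowhead and *out of* a node at a tail.

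**Walks and paths.** A *walk* is a sequence of successively adjacent nodes, and a *path* is a walk without repetitions. We write $p(A,B)$ for a subwalk and $\oplus$ for concatenation. A *chord* of a path is an edge between two of its nodes that are not successive. A walk is *directed* if all its edges are $\to$ and point forward. It is *possibly directed* if no arrowhead points backward, and *non-causal* otherwise. Ancestors, descendants and possible descendants are defined by such paths, with length zero allowed. A walk from $\mathbf X$ to $\mathbf Y$ is *proper* if only its first entry is in $\mathbf X$.

**Open walks.** An interior entry of a walk is a *collider* if both incident edges are into it. It is a *definite non-collider* if one of them is out of it, or if it has two circles and its two neighbours are non-adjacent. In these cases it has *definite status*. A path is *unshielded* if no two nodes at distance two along it are adjacent. A definite status walk with endpoints outside $\mathbf S$ is *open* given $\mathbf S$ if its non-colliders lie outside $\mathbf S$ and its colliders are ancestors of $\mathbf S$. Otherwise it is *blocked*. Two nodes are *separated* by $\mathbf S$ if no open path joins them.

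**MAGs and inducing walks.** A graph with edges $\to$ and $\leftrightarrow$ is *ancestral* if $A\,\bullet\!\!\to B$ implies that $B$ is not an ancestor of $A$. It is a MAG if, in addition, any two non-adjacent nodes can be separated. Every DAG is a MAG.

A walk between observed nodes $A$ and $B$ is *inducing* if all its nodes are ancestors of $\{A,B\}$ and all its observed interior entries are colliders. If $A\ne B$, deleting closed subwalks turns it into an inducing path. Looking at its second node shows:

$$\text{if an inducing walk from } A \text{ to } B \text{ starts out of } A, \text{ then } A\neq B \text{ and } A \text{ is an ancestor of } B. \tag{1}$$

The MAG of a DAG with latent nodes joins two observed nodes $A,B$ when an inducing path does. The mark at $A$ is a tail exactly when $A$ is an ancestor of $B$. This MAG preserves ancestry among the observed nodes (Richardson and Spirtes, 2002).

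**Markov equivalence.** A CPDAG (PAG) $\mathcal G$ describes a class of DAGs (MAGs) with the same separations, which we call its *members*. It shows the marks shared by all members, and has circles elsewhere. A DAG or MAG is its own only member. A DAG or CPDAG *represents* its members. A MAG or PAG represents every DAG whose MAG is a member.

**Visible edges.** In a MAG or PAG, a *witness* for $X\to V$ is a path
$$U\,\bullet\!\!\to A_1\leftrightarrow\dots\leftrightarrow A_m=X,\qquad m\ge1,$$
in which every $A_l$ is a parent of $V$, while $U\neq V$ is not adjacent to $V$. The edge is *visible* if it has a witness. In a DAG or CPDAG, every directed edge is visible.

**Standard facts.** We use the following general results, none of which concerns adjustment.

* **(F1)** In a MAG, the ends of an inducing path are adjacent (Richardson and Spirtes, 2002, Theorem 4.2).
* **(F2)** If a CPDAG or PAG contains $A\,\bullet\!\!\to B\circ\!\!-\!\!\bullet\, C$, then it contains $A\,\bullet\!\!\to C$ (Meek, 1995, Lemma 1; Zhang, 2008b, Lemma A.1).
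* **(F3)** The $\circ\!\!-\!\!\circ$ edges of a CPDAG or PAG form a chordal graph. Orienting this graph acyclically without unshielded colliders, and replacing each $\circ\!\!\to$ by $\to$, gives a member (Meek, 1995; Zhang, 2008b, Theorem 2 and the proof of Lemma 4.1). Maximum cardinality search gives such an orientation, from earlier to later nodes. In each component it may start with any node, followed by any neighbour (Tarjan and Yannakakis, 1984).
* **(F4)** For a density that factorizes over a DAG, separation implies conditional independence. For every DAG, some centred non-degenerate linear Gaussian model has no other conditional independences (Spirtes et al., 2000, Chapter 3).

## 3 MAIN RESULT

Let $\mathcal G$ be a DAG, CPDAG, MAG or PAG. Fix pairwise disjoint node sets $\mathbf X,\mathbf Y,\mathbf Z$, with $\mathbf X$ and $\mathbf Y$ non-empty. "Open" means open given $\mathbf Z$ unless another set is named.

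**Definition 3.1 (Adjustment set).** $\mathbf Z$ is an *adjustment set* in $\mathcal G$ if, for every DAG represented by $\mathcal G$ and every density $f$ that factorizes over it,
$$f(\mathbf y\mid do(\mathbf x))=\int f(\mathbf y\mid \mathbf x,\mathbf z)f(\mathbf z)\,d\mathbf z .$$

The left side is computed by deleting the factors of $\mathbf X$ from the factorization. For $\mathbf Z=\emptyset$, the right side is $f(\mathbf y\mid\mathbf x)$. As usual, we assume $f(\mathbf x,\mathbf z)>0$ whenever $f(\mathbf x)f(\mathbf z)>0$, so that the right side is defined. Equalities hold almost everywhere.

**Definition 3.2 (Amenability, forbidden set).** $\mathcal G$ is *amenable* if the first edge of each proper possibly directed path from $\mathbf X$ to $\mathbf Y$ is a visible edge out of $\mathbf X$. The *forbidden set* $\mathbf F$ consists of the possible descendants of the nodes outside $\mathbf X$ on these paths.

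**Definition 3.3 (Generalized adjustment criterion, GAC).** $\mathbf Z$ satisfies the GAC in $\mathcal G$ if

* **(G0)** $\mathcal G$ is amenable,
* **(G1)** $\mathbf Z\cap\mathbf F=\emptyset$, and
* **(G2)** no proper definite status non-causal path from $\mathbf X$ to $\mathbf Y$ is open in $\mathcal G$.

**Theorem 3.4 (Perković et al., 2015).** *$\mathbf Z$ is an adjustment set in $\mathcal G$ if and only if it satisfies the GAC in $\mathcal G$.*

## 4 EXAMPLES

Two examples explain the choices made in the proof.

**Example 4.1 (Why walks).** Take the DAG with $I\to X\to L\to Y$ and $L\to Z$, where $L$ is latent and $\mathbf Z=\{Z\}$. It violates (G1). Its MAG has the edges $I\to X$, $X\to Y$, $X\to Z$ and $Z\leftrightarrow Y$, and violates only (G2). In terms of walks the two failures are the same: the open walk $X\to L\to Z\leftarrow L\to Y$ becomes $X\to Z\leftrightarrow Y$.

**Example 4.2 (Why weights).** Take the CPDAG with $X\to Q\leftarrow Y$, $X\to R\leftarrow Y$ and $Q\circ\!\!-\!\!\circ R$, and let $\mathbf Z=\{R\}$. In the member with $Q\to R$, both paths of length two from $X$ to $Y$ are open. Only the path through $R$ is open in the CPDAG. Length does not select it, but counting descendants does.

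## 5 PROOF OF THEOREM 3.4

**Definition 5.1.** In a DAG or MAG, a *biasing walk* is an open proper walk from $\mathbf X$ to $\mathbf Y$ that is not directed. The graph is *clean* if it has no biasing walk and all its proper directed paths from $\mathbf X$ to $\mathbf Y$ are open.

Three lemmas give soundness.

**Lemma 5.2.** *If $\mathbf Z$ satisfies the GAC in $\mathcal G$, then every member is clean.*

**Lemma 5.3.** *Every DAG represented by a clean amenable MAG is clean.*

**Lemma 5.4.** *In a clean DAG, $\mathbf Z$ is an adjustment set.*

Two more give completeness.

**Lemma 5.5.** *If the GAC fails in $\mathcal G$, then (G1) or (G2) fails in some DAG represented by $\mathcal G$.*

**Lemma 5.6.** *If (G1) or (G2) fails in a DAG, then $\mathbf Z$ is not an adjustment set in it.*

**Proof of Theorem 3.4.** Suppose that the GAC holds. All members are clean by Lemma 5.2. If $\mathcal G$ is a MAG or PAG, they are also amenable, since their directed paths are possibly directed in $\mathcal G$ and witnesses in $\mathcal G$ persist. Lemma 5.3 then applies. So in all four cases every represented DAG is clean, and Lemma 5.4 shows that $\mathbf Z$ is an adjustment set. The converse follows from Lemmas 5.5 and 5.6. ∎

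### 5.1 THREE ELEMENTARY LEMMAS

**Lemma 5.7 (Shortcuts).** *Let $p=\langle V_0,\dots,V_n\rangle$ be open given $\mathbf S$ in an ancestral graph, and let $j<k$. The walk stays open if we delete $p(V_j,V_k)$ when $V_j=V_k$, or if we replace $p(V_j,V_k)$ by an edge that is not out of a node of $\mathbf S$.*

**Proof.** Nodes of $\mathbf S$ remain colliders. If $V_j$ newly becomes a collider, then $V_j\to V_{j+1}$ on $p$. Follow $p$ from there while its edges point forward. The graph is ancestral, so we stop before $V_k$, at a collider. Hence $V_j$ is an ancestor of $\mathbf S$. The argument for $V_k$ is symmetric. ∎

In particular, a set that separates two nodes blocks all walks between them.

**Lemma 5.8 (Discriminating walks).** *Let $\langle U,A_1,\dots,A_m,B,C\rangle$, $m\ge0$, be a walk in $\mathcal G$ with distinct non-adjacent ends. Suppose that every $A_l$ is a collider on it in $\mathcal G$ and a parent of $C$ in a member $\mathcal M$. Then:*

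1. *$A_l\to C$ in $\mathcal G$ for all $l$.*
2. *$B$ has definite status in $\mathcal G$, and has that status in every member.*
3. *If the edge before $B$ is into $B$ in $\mathcal G$, and $B\to C$ in $\mathcal M$, then $B\to C$ in $\mathcal G$.*

**Proof.** Let $\mathbf S$ separate $U$ and $C$ in all members. Suppose inductively that $A_1,\dots,A_{l-1}\in\mathbf S$. Then every member must block $\langle U,A_1,\dots,A_l,C\rangle$ at $A_l$. In $\mathcal M$ this node is a non-collider, so $A_l\in\mathbf S$. Hence it is a non-collider in every member, which gives part 1.

Likewise, every member blocks the whole walk at $B$. If $B\notin\mathbf S$, then $B$ is a collider in every member, and so in $\mathcal G$. If $B\in\mathbf S$, then it is a non-collider in every member, and there are two cases.

* For $m\ge1$, every member has $B\to C$ or $B\to A_m\to C$. Either way it has $B\to C$.
* For $m=0$, the marks at $B$ cannot be an arrowhead and a circle, since some member turns the circle into an arrowhead. So one is a tail or both are circles.

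This proves part 2, and part 3 follows. ∎

**Lemma 5.9 (First edges).** *Assume (G1). An open proper walk from $\mathbf X$ to $\mathbf Y$ in a member is directed if and only if it starts with an edge $X\to V$ with $V\in\mathbf F$.*

**Proof.** A directed walk has this form by the definition of $\mathbf F$. If a walk starts with $X\to V$ and is not directed, its first collider is a descendant of $V$ and an ancestor of $\mathbf Z$. So $V\notin\mathbf F$. ∎

### 5.2 PROOF OF LEMMA 5.2

Fix a member $\mathcal M$. Edges and ancestry refer to $\mathcal M$ unless we name $\mathcal G$. Proper directed paths from $\mathbf X$ to $\mathbf Y$ are open by (G1).

Suppose that there is a biasing walk. Give each node a weight equal to its number of descendants, so that a child is lighter than its parent. Let $p=\langle V_0,\dots,V_n\rangle$ be a biasing walk of least total weight. We show that $p$ violates (G2) in $\mathcal G$.

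**Step 1: $p$ is a non-causal path in $\mathcal G$.** Any shortcut from Lemma 5.7 is lighter than $p$, and must therefore be directed. By Lemma 5.9, it cannot keep the first edge of $p$. Since $V_0$ occurs only once, $p$ is a path, and we obtain:

> **(C)** Every chord of $p$ is directed. Its tail lies in $\mathbf Z$, unless it is an *exceptional* chord $V_0\to V_k$ with $p(V_k,V_n)$ directed.

We also have:

> **(D)** If $\mathcal G$ has a possibly directed path from $V_1$ to $\mathbf Y$ that avoids $\mathbf X$, then the first edge of $p$ is into $V_0$ in $\mathcal G$.

Otherwise, prefixing $V_0$ would give a proper possibly directed path. Then $V_1\in\mathbf F$ and, by (G0), $V_0\to V_1$, contrary to Lemma 5.9. In particular, $p$ is non-causal in $\mathcal G$.

If $\mathcal G$ is a DAG or MAG, we are done. So let it be a CPDAG or PAG.

**Step 2: $p$ has definite status in $\mathcal G$.** Let $I$ be the set of interior positions without definite status. For $i\in I$, Lemma 5.8 with $m=0$ shows that $V_{i-1}$ and $V_{i+1}$ are joined by a chord. Call $i$ *forward* if $V_{i-1}\to V_{i+1}$, and *backward* otherwise.

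*Claim. If $i$ is forward, there is $h\in I$ with $h<i$ such that $V_h,\dots,V_{i-1}$ lie in $\mathbf Z$ and are parents of $V_{i+1}$. The mirror statement holds if $i$ is backward.*

Let $i$ be forward and put $C=V_{i+1}$. Let $j<i$ be the largest index such that $V_j\notin\mathbf Z$ or $V_j$ is not a parent of $C$. If the claim fails, then $V_{j+1},\dots,V_{i-1}$ are colliders in $\mathcal G$. As $i\in I$, Lemma 5.8 forces $V_j$ to be adjacent to $C$.

This chord is $V_j\to C$. For $j=i-1$ that is our assumption, and otherwise it follows from (C) and $V_j\,\bullet\!\!\to V_{j+1}\to C$. So $V_j\notin\mathbf Z$, and the chord is exceptional. The mirror argument ends here with a contradiction, since exceptional chords start at $V_0$.

In the forward case we have $j=0$, and $V_0\to C$ is visible in $\mathcal G$ by (G0). The node $V_1$ is adjacent to $C$. Suppose that this edge is into $V_1$ in $\mathcal G$. Then $i=1$, and every member has $V_0\to C\,\bullet\!\!\to V_1$, hence also $V_0\,\bullet\!\!\to V_1$. So $V_1$ is a collider in $\mathcal G$, contrary to $i\in I$.

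Thus $\langle V_1,C,\dots,V_n\rangle$ is possibly directed in $\mathcal G$. By (D), the first edge of $p$ is into $V_0$ in $\mathcal G$.

* In a CPDAG this means $V_0\leftarrow V_1$. So $V_1$ is a definite non-collider, which forces $i=1$ and $i\notin I$.
* In a PAG, put a witness for $V_0\to C$ in front of $p(V_0,C)$. Lemma 5.8 applies to the resulting walk and gives $i\notin I$.

This proves the claim.

Now suppose that $I\ne\emptyset$. By the claim, its least element is backward and its greatest is forward. So $I$ has consecutive elements $a<b$ with $a$ backward and $b$ forward. By the claim again, $V_a,\dots,V_b$ are colliders, with
$$V_a,\dots,V_{b-1}\ \text{parents of } V_{b+1},\qquad V_{a+1},\dots,V_b\ \text{parents of } V_{a-1}.$$
Hence $p(V_{a-1},V_{b+1})$ is inducing. By (F1) and (C), its ends are joined by a directed edge. If $V_{a-1}\to V_{b+1}$, then the collider $V_b$ is an ancestor of its neighbour $V_{b+1}$, which is impossible. The other direction is symmetric. So $I=\emptyset$.

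**Step 3: $p$ is open in $\mathcal G$.** Let $Q=V_i\notin\mathbf Z$ be a collider on $p$. A shortest directed path $Q\to R\to\cdots$ from $Q$ to $\mathbf Z$ is unshielded. It suffices to show that $Q\to R$ in $\mathcal G$, since Lemma 5.8(3) then directs the remaining edges in turn. Suppose not.

Let $j<i$ be the largest index such that $V_j\notin\mathbf Z$ or $V_j$ is not a parent of $R$. By Step 2, $V_{j+1},\dots,V_i$ are colliders in $\mathcal G$. Since $V_j\,\bullet\!\!\to V_{j+1}\to R$, the node $R$ is not an ancestor of $V_j$, and in particular $R\ne V_j$. Lemma 5.8(3), applied to $\langle V_j,\dots,V_i,R\rangle$, forces $V_j$ and $R$ to be adjacent. So there is an edge $V_j\,\bullet\!\!\to R$, and it is not out of a node of $\mathbf Z$. Symmetrically, there is such an edge $V_k\,\bullet\!\!\to R$ with $k>i$.

Insert the detour $Q\to R\leftarrow Q$ into $p$, which keeps it open, and apply Lemma 5.7 twice. We obtain the open walk
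$$p(V_0,V_j)\oplus\langle V_j,R,V_k\rangle\oplus p(V_k,V_n),$$
on which $R$ is a collider. This walk, or its part from $R$ onward if $R\in\mathbf X$, is biasing. It is lighter than $p$, because $R$ is lighter than $Q$. This contradiction shows that $p$ is open in $\mathcal G$, so (G2) fails. ∎

### 5.3 PROOF OF LEMMA 5.3

Let $\mathcal M$ be the MAG of $\mathcal D$. The observed nodes of a directed path in $\mathcal D$ form a directed path in $\mathcal M$. So proper directed paths from $\mathbf X$ to $\mathbf Y$ in $\mathcal D$ avoid $\mathbf Z$.

Suppose that $\mathcal D$ has a biasing walk. We may assume that its colliders lie in $\mathbf Z$. To arrange this, go from each collider down a shortest directed path to $\mathbf Z$ and back, and restart the walk at its last visit to $\mathbf X$. If that visit is new, the restarted walk begins with an edge into $\mathbf X$, so it is still biasing.

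Cutting such a walk at its observed nodes gives pieces without colliders, and these are inducing. Among all such walks and all ways to cut them into inducing walks, choose $p$ with the fewest pieces. Let $V_0,\dots,V_n$ be the cut points, including the ends. For $0<i<n$:

* If $V_i\in\mathbf Z$, it is an ancestor of neither $V_{i-1}$ nor $V_{i+1}$. Otherwise its two pieces could be merged.
* If $V_i\notin\mathbf Z$, it is a non-collider on $p$. By (1), it is an ancestor of $V_{i-1}$ or $V_{i+1}$.

Successive cut points differ. Indeed, if $V_i=V_{i+1}$, then $i>0$ and $V_i\notin\mathbf Z$. By (1), the closed piece is into $V_i$ at both ends. The neighbouring edges of $p$ are then out of $V_i$, and deleting the piece leaves a biasing walk with fewer pieces.

Thus $\langle V_0,\dots,V_n\rangle$ is an open proper walk in $\mathcal M$. As $\mathcal M$ is clean, this walk is directed and avoids $\mathbf Z$. By amenability, $V_0\to V_1$ has a witness $\langle U,A_1,\dots,A_m=V_0\rangle$.

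Replace each edge of the witness by an inducing path in $\mathcal D$. By (1), these paths are into the nodes $A_l$, which are ancestors of $V_1$. If $p$ started with an edge into $V_0$, appending its first piece would give an inducing walk between the non-adjacent nodes $U$ and $V_1$. So $p$ starts out of $V_0$.

Since $p$ is not directed, it has a first collider $T\in\mathbf Z$, which lies inside a piece $p(V_j,V_{j+1})$. All nodes of this piece are ancestors of $V_{j+1}$, because $V_j$ is. Hence $p(T,V_{j+1})$ is inducing, and $T\to V_{j+1}$ in $\mathcal M$. As $p(V_0,T)$ is directed, $\mathcal M$ has a proper directed path from $V_0$ through $T$ to $V_n$. This path is blocked at $T$, so $\mathcal M$ is not clean, a contradiction. ∎

### 5.4 PROOF OF LEMMA 5.4

Let $\mathbf C$ be the set of nodes outside $\mathbf X$ on proper directed paths from $\mathbf X$ to $\mathbf Y$. It is disjoint from $\mathbf Z$. Put
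$$\mathbf N=(\operatorname{Pa}(\mathbf C)\cup\mathbf Y)\setminus(\mathbf C\cup\mathbf X),$$
where $\operatorname{Pa}$ denotes parents. Each $T\in\mathbf C\cup\mathbf N$ has a directed path $d_T$ to $\mathbf Y$ whose later nodes lie in $\mathbf C$. We make three observations.

(a) *No $T\in\mathbf N$ is a descendant of $\mathbf X$.* Otherwise a proper directed path to $T$, followed by $d_T$, would put $T$ in $\mathbf C$.

(b) *$\mathbf Z$ separates $\mathbf X$ from $\mathbf N\setminus\mathbf Z$.* Otherwise there is an open proper path to some $T\in\mathbf N\setminus\mathbf Z$. Appending $d_T$ gives an open proper walk. This walk must be directed, contrary to (a).

(c) *No node of $\mathbf X\cup\mathbf Z$ is a descendant of $\mathbf C$.* Otherwise take a shortest directed path $q$ from $\mathbf C$ to $\mathbf X\cup\mathbf Z$, starting at $W$. If $q$ ends in $\mathbf X$, its reverse followed by $d_W$ is biasing. If it ends in $\mathbf Z$, a proper directed path through $W$ becomes biasing when we insert $q$ and its reverse.

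By (a) and (c), the ancestors of $\mathbf X\cup\mathbf Z\cup\mathbf N$ lie outside $\mathbf C$. The parents of $\mathbf C$ lie in $\mathbf C\cup\mathbf X\cup\mathbf N$. So the factorization gives
$$f(\mathbf c\mid\mathbf x,\mathbf z,\mathbf n)=\prod_{W\in\mathbf C}f(w\mid \operatorname{pa}(w))=:k(\mathbf c\mid\mathbf x,\mathbf n).$$
By (a), the truncated factorization gives $f(\mathbf c,\mathbf n\mid do(\mathbf x))=k(\mathbf c\mid\mathbf x,\mathbf n)f(\mathbf n)$.

For a bounded measurable function $g$ of $\mathbf Y\subseteq\mathbf C\cup\mathbf N$, put $\varphi(\mathbf x,\mathbf n)=\int g(\mathbf y)\,k(\mathbf c\mid\mathbf x,\mathbf n)\,d\mathbf c$. By (b) and (F4),
$$E[g(\mathbf Y)\mid\mathbf x,\mathbf z]=E[\varphi(\mathbf x,\mathbf N)\mid\mathbf x,\mathbf z]=E[\varphi(\mathbf x,\mathbf N)\mid\mathbf z].$$
Averaging over $\mathbf z$ yields $E[\varphi(\mathbf x,\mathbf N)]=E[g(\mathbf Y)\mid do(\mathbf x)]$. ∎

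### 5.5 PROOF OF LEMMA 5.5

**Two DAGs.** For a member $\mathcal M$, let $\mathcal D(\mathcal M)$ replace each bidirected edge by a latent common parent. If $X\to V$ is invisible in a MAG $\mathcal M$, let $\mathcal D^+$ be $\mathcal D(\mathcal M)$ with a further latent common parent of $X$ and $V$.

Both DAGs have the MAG $\mathcal M$. They preserve ancestry, and each edge of $\mathcal M$ gives an inducing path. So by (F1), we need only turn an inducing path from $A$ to $B$ in either DAG into one in $\mathcal M$. Contract its latent nodes to bidirected edges. The only obstacle is an extra edge $X\leftrightarrow V$, say with $X$ before $V$.

If $X=A$, use $X\to V$ instead. Otherwise, let $U$ be the last node before $X$ that equals $A$ or is not a parent of $V$. The subpath from $U$ to $X$ is not a witness, so $U$ is adjacent to $V$. This edge is into $V$, because the successor of $U$ is a collider and a parent of $V$. It is therefore bidirected unless $U=A$, and it is the required shortcut.

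**Choosing a member.** If (G2) fails in $\mathcal G$, the offending path is biasing in every member $\mathcal M$, so (G2) fails in $\mathcal D(\mathcal M)$. Otherwise (G0) or (G1) fails. Then there is a proper possibly directed path $\langle X,V,\dots,Y\rangle$ in $\mathcal G$ of one of three kinds:

1. $X\to V$ is visible, and $V$ has a possible descendant in $\mathbf Z$;
2. the first edge is $X\circ\!\!-\!\!\circ V$;
3. the first edge is $X\circ\!\!\to V$ or an invisible $X\to V$.

We choose a member $\mathcal M$ with $X\to V$ in which all other circles at $X$ and $V$ become tails. If $\mathcal G$ has no circles, take $\mathcal M=\mathcal G$. Otherwise use (F3). In case 2, start the search with $X,V$. In cases 1 and 3, (F2) carries the arrowhead from $X$ along every $\circ\!\!-\!\!\circ$ path from $V$. So $X$ and $V$ lie in different components, and we start these at $X$ and at $V$.

A shortest possibly directed subsequence of a possibly directed path is unshielded (Zhang, 2008b, Lemma B.1). To see this, note that a shielded triple $\langle A,B,C\rangle$ on it would have $C\,\bullet\!\!\to A$. If $A\circ\!\!-\!\!\bullet\, B$, then (F2) puts a backward arrowhead at $B$. If $A\to B$, then a member with $B\to C$ is not ancestral.

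By Lemma 5.8, such a subsequence has no colliders in any member. So if it starts at $V$, and not with the edge to $X$, it is directed in $\mathcal M$. In particular, a subsequence $q$ of $\langle V,\dots,Y\rangle$ is a directed path from $V$ to $Y$ in $\mathcal M$.

**The three cases.** In case 1, $V$ also has a descendant in $\mathbf Z$ in $\mathcal M$, so (G1) fails in $\mathcal D(\mathcal M)$. The same holds in cases 2 and 3 if $q$ meets $\mathbf Z$. Assume from now on that it does not.

In case 2, start the search with $V,X$ instead. This gives a member $\mathcal M'$ in which $X\leftarrow V$ and $q$ is still directed. So (G2) fails in $\mathcal D(\mathcal M')$.

In case 3, it suffices to show that $X\to V$ is invisible in $\mathcal M$. The path through the new latent parent, followed by $q$, then violates (G2) in $\mathcal D^+$.

Suppose that $\langle U,A_1,\dots,A_m=X\rangle$ is a shortest witness in $\mathcal M$. By construction, its arrowheads are all present in $\mathcal G$, unless $U\circ\!\!-\!\!\circ A_1$ in $\mathcal G$. In that event $m\ge2$, because circles at $X$ became tails, and (F2) gives $A_2\,\bullet\!\!\to U$. This edge is bidirected in $\mathcal M$, since $A_2\to U\to A_1\leftrightarrow A_2$ is not ancestral. Dropping $A_1$ then gives a shorter witness, which is impossible.

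So all the arrowheads are present in $\mathcal G$. By Lemma 5.8, every $A_l$, including $X$, is a parent of $V$ in $\mathcal G$. Thus $X\to V$ is visible in $\mathcal G$, a contradiction. ∎

### 5.6 PROOF OF LEMMA 5.6

We use centred linear Gaussian models on subgraphs of the DAG, which also factorize over the DAG itself. For $Y\in\mathbf Y$, write $E[Y\mid\mathbf x,\mathbf z]=\alpha^\top\mathbf x+\beta^\top\mathbf z$. Adjustment gives the mean $\alpha^\top\mathbf x$, so it suffices to make this differ from $E[Y\mid do(\mathbf x)]$.

**(G1) fails.** Some proper directed path $p$ from $X\in\mathbf X$ to $Y\in\mathbf Y$ has a node other than $X$ with a descendant in $\mathbf Z$. We give all retained edges coefficient 1 and all errors variance 1.

If $p$ meets $\mathbf Z$, retain only $p$. Then $\alpha=0$, while $E[Y\mid do(\mathbf x)]=x$.

Otherwise, retain $p$ and a shortest directed path from a node of $p$ other than $X$ to $\mathbf X\cup\mathbf Z$. Let it run from $W$ to $T$. It meets $p$ only in $W$, so again $E[Y\mid do(\mathbf x)]=x$. The only non-isolated nodes of $\mathbf X\cup\mathbf Z$ are $X$ and $T$, so $E[Y\mid\mathbf x,\mathbf z]=ax+bt$. Taking covariances with $X$ gives $a+b=1$. If $a=1$, then the residual $Y-X$ is uncorrelated with $T$. But both contain the error of $W$, and all coefficients are non-negative. So $a\neq1$.

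**(G1) holds and (G2) fails.** Delete all edges from $\mathbf X$ into $\mathbf F$. No directed path from $\mathbf X$ to $\mathbf Y$ remains, so $E[Y\mid do(\mathbf x)]=0$ for every $Y\in\mathbf Y$.

A biasing path survives the deletion by Lemma 5.9. It stays open, because directed paths to $\mathbf Z$ avoid $\mathbf F$. In the Gaussian model that (F4) provides for this subgraph, its endpoint $Y$ therefore depends on $\mathbf X$ given $\mathbf Z$. Hence $\alpha\neq0$. ∎

## 6 DISCUSSION

We have proved the generalized adjustment criterion for all four graph classes without assuming any earlier adjustment criterion. Two choices account for most of the simplification.

First, cleanness merges the forbidden set condition and the blocking condition into one statement about walks. Unlike the two separate conditions, it passes directly from an amenable MAG to the DAGs it represents. It then yields the adjustment formula from one conditional independence.

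Second, one weight replaces the two-stage minimization over length and distance from $\mathbf Z$. The chord property (C) and Lemma 5.8 then do the work of the two adapted lemmas on shortest paths. As a result, soundness needs no orientation rules or chordality. The structure theory in (F2) and (F3) enters only in the construction of counterexamples.

## References

Ali, R. A., Richardson, T. S., and Spirtes, P. (2009). Markov equivalence for ancestral graphs. *Ann. Stat.*, 37:2808–2837.

Chen, L. and Mooij, J. M. (2026). Complete causal identification from ancestral graphs under selection bias. arXiv:2603.26301.

Henckel, L., Perković, E., and Maathuis, M. H. (2022). Graphical criteria for efficient total effect estimation via adjustment in causal linear models. *J. R. Stat. Soc. B*, 84:579–599.

Henckel, L., Würtzen, T., and Weichwald, S. (2024). Adjustment identification distance: A gadjid for causal structure learning. In *Proceedings of UAI 2024*. arXiv:2402.08616.

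Maathuis, M. H. and Colombo, D. (2015). A generalized back-door criterion. *Ann. Stat.*, 43:1060–1088.

Meek, C. (1995). Causal inference and causal explanation with background knowledge. In *Proceedings of UAI 1995*, pages 403–410.

Pearl, J. (1993). Comment: Graphical models, causality and intervention. *Stat. Sci.*, 8:266–269.

Perković, E., Textor, J., Kalisch, M., and Maathuis, M. H. (2015). A complete generalized adjustment criterion. In *Proceedings of UAI 2015*. arXiv:1507.01524.

Perković, E., Textor, J., Kalisch, M., and Maathuis, M. H. (2018). Complete graphical characterization and construction of adjustment sets in Markov equivalence classes of ancestral graphs. *J. Mach. Learn. Res.*, 18:1–62.

Richardson, T. and Spirtes, P. (2002). Ancestral graph Markov models. *Ann. Stat.*, 30:962–1030.

Shpitser, I., VanderWeele, T., and Robins, J. M. (2010). On the validity of covariate adjustment for estimating causal effects. In *Proceedings of UAI 2010*, pages 527–536.

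Spirtes, P., Glymour, C., and Scheines, R. (2000). *Causation, Prediction, and Search*. MIT Press, second edition.

Tarjan, R. E. and Yannakakis, M. (1984). Simple linear-time algorithms to test chordality of graphs, test acyclicity of hypergraphs, and selectively reduce acyclic hypergraphs. *SIAM J. Comput.*, 13:566–579.

van der Zander, B., Liśkiewicz, M., and Textor, J. (2014). Constructing separators and adjustment sets in ancestral graphs. In *Proceedings of UAI 2014*, pages 907–916.

van der Zander, B., Liśkiewicz, M., and Textor, J. (2019). Separators and adjustment sets in causal graphs: Complete criteria and an algorithmic framework. *Artif. Intell.*, 270:1–40.

Wienöbst, M., Weichwald, S., and Henckel, L. (2025). Linear-time primitives for algorithm development in graphical causal inference. arXiv:2506.15758.

Zhang, J. (2006). *Causal Inference and Reasoning in Causally Insufficient Systems*. PhD thesis, Carnegie Mellon University.

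Zhang, J. (2008a). Causal reasoning with ancestral graphs. *J. Mach. Learn. Res.*, 9:1437–1474.

Zhang, J. (2008b). On the completeness of orientation rules for causal discovery in the presence of latent confounders and selection bias. *Artif. Intell.*, 172:1873–1896.

Zhao, Q. (2024). A matrix algebra for graphical statistical models. arXiv:2407.15744.
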